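\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}

\title{Could We Tell Whether Harold Zuercher Had Time-Separable Preferences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish nonparametric identification of dynamic discrete choice models with non-separable time preferences, a problem left open by \citet{llsx}. Suppose one action comes with a transitory price and a transitory outcome distribution, both observed and varying over an arbitrarily small open set. Choices at a single state then determine the utility function and the time aggregator up to affine transformations, and so reveal whether preferences are time-separable. If that action is a renewal, the discount factor and payoffs are also point identified. Under an Inada condition, this needs no normalization of any action's payoffs. Within the Epstein--Zin family, non-separability can take the place of renewal. Without the variation, every aggregator rationalizes all choice probabilities.
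\end{abstract}

\section{Introduction}\label{sec:intro}

Recursive preferences let an agent's attitude toward risk differ from her willingness to substitute over time, and they allow her to care about when uncertainty is resolved \citep{kp,ez}. \citet{llsx}, henceforth LLSX, brought these preferences into the dynamic discrete choice (DDC) framework of \citet{rust87}. They gave conditions for the value function to exist and be unique, estimated a parametric version on Rust's bus engine data, and rejected time separability at the ten percent level. They left open whether the model is identified. Until that is settled, one cannot say whether such a rejection reflects the agent's preferences or the econometrician's functional forms.

There are two obstacles. The unobserved shocks enter through two unknown nonlinear functions, the utility $u$ and the aggregator $\phi$, so the inversion of \citet{hm} does not apply. Moreover, even the separable model is not identified unless the discount factor and the payoffs of one action are fixed in advance \citep{rust94,mt}.

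This paper overcomes both with one source of variation. We suppose that one action comes with an observed \emph{offer}, consisting of a price and a probability distribution over that action's outcomes. In the bus example, the manager is quoted a price and a reliability rating for a replacement engine. An offer affects the future only through the action taken and the outcome realized. Offers need to vary only locally.

We prove three positive results, under regularity conditions that cover the CARA Epstein--Zin specification of LLSX. First, price variation removes the shock from the choice probabilities, although the shock is not additive in utility (Theorem \ref{thm:inv}). Second, choices at a single state identify $u$ and $\phi$ up to affine transformations (Theorem \ref{thm:shape}). Neither function is parametrized, the discount factor is unknown, and so is the joint distribution of the other actions' shocks. Third, offers at every state identify the discount factor and the value function, and with them the payoffs (Theorem \ref{thm:main} and Corollary \ref{cor:pay}). The third result holds for every aggregator if the action is a renewal. Renewal can be dropped if the aggregator has no affine symmetry, or if preferences are known to be CARA Epstein--Zin and are not separable. All three results are global, and none requires the Bellman equation to have a unique solution.

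The reason that payoffs need no normalization is an income effect. When marginal utility is very high, the future has a negligible money value, so choices reveal current payoffs alone. A single indifference curve then determines a concave $u$. Linearity in probabilities determines $\phi$, and the Bellman equation determines the discount factor.

We also show what fails without these ingredients (Theorem \ref{thm:limits}). With no variation in offers, as in Rust's data, all preferences rationalize all choice probabilities. Prices alone need not identify the aggregator. Without income effects or known payoffs, the discount factor is arbitrary. Without renewal, separable agents with different discount factors can behave identically.

\paragraph{Related Literature} To our knowledge, the existing identification results for DDC models assume time-separable expected utility. \citet{ad} show that an exclusion restriction confines the discount factor to a finite set, which is a singleton under one-period finite dependence. \citet{hks} use shape restrictions on payoffs, \citet{ls} use an accompanying continuous choice, and \citet{ll} use variation in transitions and in rivals' policies. \citet{as} and \citet{kss} show that payoff normalizations can affect counterfactuals. The closest work on non-additive shocks is \citet{knp}, who extend the Hotz--Miller inversion while keeping preferences separable over time.

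In decision theory, \citet{lusaito} study stochastic choice with non-separable preferences over a rich domain of menus. \citet{dp} recover cardinal utility from asset demand, and \citet{ksw} derive demand tests for Kreps--Porteus--Selden preferences. We observe only discrete choices from a stationary problem whose payoffs are unknown.

Several of our tools are borrowed. The price is a special regressor in the sense of \citet{lewbel}. Lemma \ref{lem:abel} is a version of the classical uniqueness argument for regular solutions of Abel's functional equation \citep{levy,kuczma}. One step of Theorem \ref{thm:main} follows the Perron--Frobenius reasoning of \citet{hs} and \citet{ross}, and Corollary \ref{cor:pay} uses the competing risks formula of \citet{berman}.

Section \ref{sec:pref} describes preferences. Section \ref{sec:theory} sets up the choice model and states the theorems, and Section \ref{sec:bus} applies them to engine replacement. Section \ref{sec:concl} concludes. The longer proofs are in the appendix.

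\section{Non-separable Time Preferences}\label{sec:pref}

\subsection{Setup}

Preferences are a triple $(\beta,u,\phi)$. The discount factor $\beta$ lies in $(0,1)$. The utility $u:\R\to\R$ is concave and strictly increasing, so its range is $\U=(-\infty,\bar u)$ for some $\bar u\le\infty$. The aggregator $\phi:\U\to\R$ is continuous and strictly increasing. As in LLSX, current consumption $c$ and continuation value $v$ are evaluated by
\[
\E_c\Big[\phi\Big((1-\beta)u(c)+\beta\phi^{-1}\big(\E_{v|c}[v]\big)\Big)\Big].
\]
Preferences are \emph{time-separable} if $\phi$ is affine. We do not require $\phi$ to be concave or convex.

Two triples are \emph{equivalent} if $\tilde\beta=\beta$ and there are constants $A,C>0$ and $B,D,\kappa$ such that
\begin{equation}\label{eq:equiv}
\tilde u(c+\kappa)=Au(c)+B,\qquad \tilde\phi(At+B)=C\phi(t)+D
\end{equation}
for all $c\in\R$ and $t\in\U$. Equivalent triples produce the same choices once all payoffs are shifted by $\kappa$. Identification up to equivalence is therefore the most that can be achieved.

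\subsection{Parametric Special Cases}

Up to equivalence, the \emph{CARA Epstein--Zin} preferences estimated by LLSX are
\begin{equation}\label{eq:ez}
u(c)=-e^{-\rho c},\qquad \phi(t)=-(-t)^{\alpha/\rho},\qquad \alpha,\rho>0.
\end{equation}
They are separable if $\alpha=\rho$. The agent prefers early resolution of uncertainty if $\alpha>\rho$ and late resolution if $\alpha<\rho$.

Call $\phi$ \emph{self-similar} if there are constants $(A,B)\ne(1,0)$, with $A>0$, and $C,D$ such that $\phi(At+B)=C\phi(t)+D$ for all sufficiently low $t$. Affine, exponential and power aggregators are self-similar. The aggregator $\phi(t)=t-e^{-t}$ is not.

\section{Dynamic Discrete Choice: General Setup and Identification Results}\label{sec:theory}

\subsection{General Setup}

The action set $\mathcal D$ is finite and contains action $1$ and at least one other action. The observed state is $x=(s,w,z)$. Here $s$ lies in an arbitrary measurable space $\mathcal S$, and $(w,z)$ is the offer attached to action $1$. We also refer to $s$ itself as the state.

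The timing is that of LLSX. The agent observes $x$ and a vector of shocks $\ep$, and chooses $d$. An outcome $\Delta$ is then realized, and she consumes
\[
\pi(d,s,\Delta)+\ep(d)-w\,\mathbf 1\{d=1\}.
\]
If $d=1$, the outcome lies in a finite set $J_s$ and has probability vector $z$. If $d\neq1$, it has a finitely supported distribution $F_{d,s}$. The next state $x'$ is drawn from $P(\cdot|d,s,\Delta)$. The exclusion restrictions are that $(w,z)$ does not enter $\pi$, $F$ or $P$. The state $s$ may contain persistent variables that predict future offers.

Given an ex-ante value function $V$, define the continuation utility and the utility of each outcome by
\begin{align*}
m(d,s,\Delta)&=\phi^{-1}\Big(\int V(x')\,P(dx'|d,s,\Delta)\Big),\\
f_{d,\Delta}(c|s)&=\phi\big((1-\beta)u(c+\pi(d,s,\Delta))+\beta m(d,s,\Delta)\big).
\end{align*}
Write $f_j$ for $f_{1,j}$. The choice-specific value functions are
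\[
v_1(c|s,z)=\sum_{j\in J_s}z_jf_j(c|s),\qquad v_d(c|s)=\sum_\Delta F_{d,s}(\Delta)f_{d,\Delta}(c|s)\quad(d\ne1).
\]
Let $Y_s=\max_{d\neq1}v_d(\ep(d)|s)$ be the value of the best alternative to action $1$. The Bellman equation is
\begin{equation}\label{eq:bellman}
V(s,w,z)=\E\max\big\{v_1(\ep(1)-w|s,z),\,Y_s\big\}.
\end{equation}

A \emph{structure} consists of preferences, payoffs, a shock distribution and a solution $V$ of \eqref{eq:bellman} for which all these expectations converge absolutely. LLSX give conditions for existence. The econometrician knows $F$, $P$ and the conditional choice probabilities (CCPs) $p(d|x)$. Two structures are \emph{observationally equivalent} if they have the same CCPs. Tildes mark the second structure.

\begin{assumption}[Shocks]\label{a:shock}
Shocks are independent over time and do not affect outcomes or transitions given $(d,x)$. The shock $\ep(1)$ is independent of $x$ and of the other shocks, and has a known distribution $G$. Its characteristic function $\chi$ has no zeros and satisfies $|\chi(\xi)|\le Ke^{-\lambda|\xi|}$ for some $K,\lambda>0$. The other shocks have an almost everywhere positive joint density, which may be unknown and may depend on $s$, but not on $(w,z)$.
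\end{assumption}

The normal, logistic and Type I extreme value distributions qualify. Section \ref{sec:bus} also treats an unknown $G$.

\begin{assumption}[Offers at $s$]\label{a:offer}
The offers observed at $s$ include $I\times Z$, where $I$ is a nonempty open interval and $Z$ is a nonempty relatively open subset of the simplex on $J_s$. There are outcomes $a,b\in J_s$ with $m(1,s,a)<m(1,s,b)$.
\end{assumption}

With two outcomes, this asks for local variation in one price and in one probability that matters for the future.

\begin{assumption}[Payoffs]\label{a:pay}
Either (i) the left derivative $u'(c)$ tends to $\infty$ as $c\to-\infty$, or (ii) the payoffs $\pi(1,\cdot,\cdot)$ are known.
\end{assumption}

Alternative (ii) is the usual normalization and allows a risk-neutral agent. Alternative (i) is an Inada condition, under which payoffs are unrestricted.

\begin{assumption}[Range at $s$]\label{a:range}
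Either (i) $\bar u=\infty$ and there is no $c$ at which the numbers $f_j(c|s)$, $j\in J_s$, all coincide, or (ii) $u$ and $\phi$ are real analytic and the functions $f_j(\cdot|s)$ are not all the same.
\end{assumption}

Alternative (i) needs no smoothness. Its second part holds whenever the outcome $a$ pays no more than $b$. Alternative (ii) accommodates a bounded $u$, for which the highest values of an action may exceed anything its alternatives can deliver. Its second part follows from Assumptions \ref{a:offer} and \ref{a:pay}(i): if $f_a=f_b$, then $u(c+\pi(1,s,a))-u(c+\pi(1,s,b))$ is a positive constant, which the Inada condition rules out. Thus the preferences \eqref{eq:ez} satisfy Assumptions \ref{a:pay}(i) and \ref{a:range}(ii).

Whenever we compare two structures, both satisfy the same alternatives in Assumptions \ref{a:pay} and \ref{a:range}, and these do not change with $s$.

\subsection{Inversion: Choice Probabilities}

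For $d\ne1$ and $t\in\R$, let
\[
q_d(t|s,z)=\Pr\big(d\text{ attains }Y_s\text{ and }Y_s\le v_1(t|s,z)\big).
\]
Let $q=\sum_{d\ne1}q_d$, and let $\Lambda_s$ be the distribution function of $Y_s$. Then
\begin{equation}\label{eq:q}
q(t|s,z)=\Lambda_s\big(v_1(t|s,z)\big).
\end{equation}
This is the probability with which action $1$ would be chosen if its shock net of price were fixed at $t$. It is an increasing transformation of $v_1$, and the transformation does not depend on the offer.

\begin{theorem}\label{thm:inv}
Suppose Assumption \ref{a:shock} holds. For fixed $(s,z)$, the CCPs on any open interval of prices determine $q_d(t|s,z)$ for all $t\in\R$ and $d\ne1$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:inv}.
\end{proof}

\subsection{Identification: Utility and Aggregator}

The next result uses choices at one state only. It places no restriction on the transitions.

\begin{theorem}\label{thm:shape}
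Suppose two structures satisfy Assumptions \ref{a:shock}--\ref{a:range} at a state $s$ and have the same CCPs there. Then there are constants $A_s,C_s>0$ and $B_s,D_s,L_s,\kappa_s$ such that
\begin{align}
(1-\tilde\beta)\tilde u(c+\kappa_s)&=A_s(1-\beta)u(c)+L_s&&\text{for all }c,\label{eq:u}\\
\tilde\phi(A_st+B_s)&=C_s\phi(t)+D_s&&\text{whenever both sides are defined.}\label{eq:phi}
\end{align}
In particular, one structure is time-separable if and only if the other is.
\end{theorem}
\begin{proof}
See Appendix \ref{app:shape}.
\end{proof}

To see why, note that $v_1$ is linear in $z$. This fixes its cardinal scale and recovers each $f_j$. Equating $f_a$ with $f_b$ then cancels $\phi$ and leaves an indifference curve between money today and a fixed gain in the future. The asymptote of this curve gives the payoff difference between $a$ and $b$, and the rest of the curve gives $u$. Once $u$ is known, $f_a$ gives $\phi$.

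In a simple case, separability can be read directly from $q$. Suppose $J_s=\{a,b\}$, and let the scalar $z$ be the probability of $b$. Where $0<q<1$, let $M(t,z)=-dz/dt$ along the level curve of $q$. This is the loss of reliability that exactly offsets an extra dollar.

\begin{corollary}\label{cor:test}
Suppose Assumptions \ref{a:shock} and \ref{a:offer} hold, the two outcomes have the same payoff, and $u$ and $\phi$ have continuous positive derivatives. Then $M$ is affine in $z$. Its slope is zero if $\phi$ is affine, negative if $\phi$ is strictly concave, and positive if $\phi$ is strictly convex. Under \eqref{eq:ez}, the slope has the sign of $\rho-\alpha$.
\end{corollary}
\begin{proof}
By \eqref{eq:q}, the level curves are those of $f_a+zg$, where $g=f_b-f_a>0$. Hence $M=(f_a'+zg')/g$. The sign of $g'(t)$ is that of $\phi'(y+\beta m(1,s,b))-\phi'(y+\beta m(1,s,a))$, where $y=(1-\beta)u(t+\pi(1,s,a))$.
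\end{proof}

\subsection{Identification: Discount Factor and Payoffs}

Theorem \ref{thm:shape} does not determine $\beta$, or the position of $\phi$ relative to $u$. For these we must compare values across states, which requires the whole distribution of $Y_s$.

\begin{assumption}[Coverage at $s$]\label{a:cover}
Either $\sup_{t\in\R,z\in Z}q(t|s,z)=1$, or $\mathcal D=\{0,1\}$ and $\ep(0)$ has distribution $G$.
\end{assumption}

The first alternative says that a good enough offer would almost always be accepted. It is a property of the data by Theorem \ref{thm:inv}, and it is automatic when $\bar u=\infty$. We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose two observationally equivalent structures satisfy Assumptions \ref{a:shock}--\ref{a:cover} at every state. Suppose also that one of the following holds.
\begin{enumerate}[(a)]
\item Action $1$ is a renewal: the outcomes $a,b$ in Assumption \ref{a:offer} and the transitions $P(\cdot|1,s,a)$ and $P(\cdot|1,s,b)$ do not depend on $s$.
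\item The aggregator $\phi$ is not self-similar.
\item Both structures have preferences of the form \eqref{eq:ez}, with $\alpha\ne\rho$ in the first. The set $\mathcal S$ is finite, and some state can be reached from every state by repeating action $1$.
\end{enumerate}
Then the two preferences are equivalent, and in particular $\tilde\beta=\beta$. With the constants in \eqref{eq:equiv},
\[
\tilde V=CV+D,\qquad \tilde m=Am+B,\qquad \tilde\pi(1,\cdot,\cdot)=\pi(1,\cdot,\cdot)+\kappa .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Under Assumption \ref{a:pay}(i), the payoff of action $1$ may depend on the state in any way, even in case (a). A scrap value that varies with mileage, for example, is identified up to the single constant $\kappa$. The remaining payoffs follow when the other shocks are specified as in LLSX.

\begin{corollary}\label{cor:pay}
In Theorem \ref{thm:main}, suppose all shocks are i.i.d.\ with distribution $G$. Then $\tilde v_d=Cv_d+D$ for every action $d$. Moreover, $\tilde\pi(d,s,\cdot)=\pi(d,s,\cdot)+\kappa$ whenever $\tilde\pi(d,s,\Delta)-\pi(d,s,\Delta)$ does not depend on $\Delta$. In particular, payoffs restricted not to depend on $\Delta$ are identified up to $\kappa$.
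\end{corollary}
\begin{proof}
See Appendix \ref{app:pay}.
\end{proof}

\subsection{Limits: What Is Not Identified}

\begin{theorem}\label{thm:limits}
\begin{enumerate}[(a)]
\item Suppose $\mathcal S$ is finite, each state carries a single offer, and shocks are i.i.d.\ with distribution $G$. Let $(\beta,u,\phi)$ be any preferences for which $\phi((1-\beta)u(c+\ep(1))+\beta m)$ is integrable for all $c\in\R$ and $m\in\U$. Then any strictly positive CCPs are generated by these preferences and some payoffs.
\item Suppose $\mathcal S$ is finite and every action has a single outcome, while prices vary freely. In any structure, $\phi$ can be replaced by infinitely many aggregators, no two affinely related, without changing the CCPs. They are real analytic if $\phi$ is.
\item If $u$ is affine and payoffs are unrestricted, then for every $\tilde\beta\in(0,1)$ there is an observationally equivalent structure with discount factor $\tilde\beta$.
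\item There are two observationally equivalent time-separable structures on four states that satisfy Assumptions \ref{a:shock}--\ref{a:cover}, have the same payoffs, and have different discount factors.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:limits}.
\end{proof}

Part (a) extends the non-identification argument of \citet{rust94} to every aggregator. Part (c) shows that Assumption \ref{a:pay} cannot simply be dropped, and part (d) shows the same for conditions (a)--(c) of Theorem \ref{thm:main}. Comparing part (d) with Theorem \ref{thm:main}(c), non-separability can make the discount factor easier to identify.

\section{Application: Optimal Engine Replacement Revisited}\label{sec:bus}

We add offers to the empirical model of LLSX. Mileage is $s\in\{0,\dots,N\}$, and the manager keeps the engine ($d=0$) or replaces it ($d=1$). The increment $\Delta$ lies in $\{0,\dots,\bar\Delta\}$, with $1\le\bar\Delta\le N$, and next period's mileage is $\min\{(1-d)s+\Delta,N\}$. Payoffs are
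\[
\pi(0,s,\Delta)=\theta_d\Delta-\theta_xs,\qquad \pi(1,s,\Delta)=\theta_d\Delta-RC,\qquad \theta_x>0.
\]
The increment has distribution $z^0$ if the engine is kept and $z$ if it is replaced. Offers $(w,z)$ are i.i.d.\ and cover a set $I\times Z$ as in Assumption \ref{a:offer}, with $z^0\in Z$.

We take $V$ to be nonincreasing in mileage. The Bellman operator preserves this property, so it holds for any limit of value iteration started from a constant, which is how LLSX construct solutions.

\begin{corollary}\label{cor:bus}
In this model, let $u$ and $\phi$ be unknown real analytic functions, with $u$ satisfying Assumption \ref{a:pay}(i). Let the shocks be i.i.d.\ with an unknown distribution $G$ that is symmetric about zero and whose characteristic function is as in Assumption \ref{a:shock}. Then the CCPs identify $G$, $\beta$, $\theta_d$, $\theta_x$ and $RC$, and they identify $(u,\phi)$ up to equivalence. In particular, under \eqref{eq:ez} and $N(0,\sigma^2)$ shocks, the vector $(\alpha,\rho,\beta,\theta_d,\theta_x,RC,\sigma)$ is globally identified.
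\end{corollary}
\begin{proof}
At $s=0$ and $z=z^0$ we have $v_1(c)=v_0(c-RC)$. Whatever his preferences, the manager then replaces the engine when $\ep(1)-\ep(0)-RC\ge w$. The left side has characteristic function $\chi(\xi)^2e^{-i\xi RC}$, so its distribution function is real analytic and is determined by its values on $I$. By symmetry $\chi$ is real, and since it has no zeros it is positive. Hence $\chi$ and $RC$ are identified.

The function $v_0(c|s)$ is strictly decreasing in $s$, the function $v_1$ does not depend on $s$, and keeping has positive probability. So $V$ is strictly decreasing in $s$, and Assumption \ref{a:offer} holds with $a=1$ and $b=0$. Assumptions \ref{a:range}(ii) and \ref{a:cover} hold as well, and Theorem \ref{thm:main}(a) applies. It gives equivalent preferences and $\tilde\theta_d=\theta_d$. Corollary \ref{cor:pay} then gives $(\theta_x-\tilde\theta_x)s=\kappa$ for all $s$, so $\kappa=0$ and $\tilde\theta_x=\theta_x$. Finally, distinct pairs $(\alpha,\rho)$ give non-equivalent preferences.
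\end{proof}

LLSX fix $\beta$ and $RC$ before estimation. With offers, neither needs to be fixed. Rust's data contain no such offers, however, so by Theorem \ref{thm:limits}(a) any verdict on Harold Zuercher himself rests on restrictions on his payoffs.

\begin{remark}
Without offers, even the parametric model can fail to be identified. Suppose $\Delta$ has the same distribution under all actions and states, and $\alpha=\rho$. Then $\theta_d$ only multiplies all values by $\E[e^{-\rho\theta_d\Delta}]$ and has no effect on choices. A parameter is thus unidentified under the null hypothesis of separability, and the usual chi-squared approximation to the likelihood ratio test need not apply \citep{davies}.
\end{remark}

\section{Conclusion}\label{sec:concl}

Discrete choices can reveal non-separable time preferences without parametric assumptions on those preferences. Local variation in the price and the risk of one action identifies the utility function and the aggregator. With a renewal action, or with suitable forms of non-separability, it identifies the discount factor and the payoffs too. Without such variation, the data do not restrict preferences at all.

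Three questions remain. Our argument needs offers to be transitory given the state, and we do not treat persistent offers. We do not know when prices alone identify the aggregator if actions have several outcomes. Finally, Theorem \ref{thm:inv} relies on analytic continuation and deconvolution, so nonparametric estimation is ill-posed, and we give no rates of convergence.

\appendix
\section{Proofs}

Write $U=(1-\beta)u$ and $\tilde U=(1-\tilde\beta)\tilde u$. Each $f_{d,\Delta}$ and each $v_d$ is continuous and strictly increasing, and tends to $\phi(-\infty)\in[-\infty,\infty)$ as $c\to-\infty$. By Assumption \ref{a:shock}, ties have probability zero. Moreover, $\Lambda_s$ is continuous and maps an interval $\mathcal Y_s=(\phi(-\infty),\bar y_s)$ one-to-one onto $(0,1)$.

\subsection{Proof of Theorem \ref{thm:inv}}\label{app:inv}

Fix $(s,z)$ and $d\ne1$. The function $q_d$ is continuous, nondecreasing and bounded, and vanishes at $-\infty$. So it is the distribution function of a finite measure $\mu$ on $\R$. By independence,
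\begin{align*}
p(d|s,w,z)&=\Pr(d\text{ attains }Y_s)-\E\,q_d(\ep(1)-w)\\
&=\Pr(d\text{ attains }Y_s)-\int\big(1-G(t+w)\big)\,\mu(dt).
\end{align*}
Since $\chi$ is integrable, $G$ has a bounded continuous density. With $\hat\mu(\xi)=\int e^{i\xi t}\mu(dt)$,
\[
\frac{\partial p}{\partial w}=\int G'(t+w)\,\mu(dt)=\frac1{2\pi}\int e^{-i\xi w}\chi(\xi)\hat\mu(-\xi)\,d\xi .
\]
The last integral is holomorphic in the strip $|\operatorname{Im}w|<\lambda$. Its values on an interval therefore determine it on $\R$, and hence determine $\chi(\xi)\hat\mu(-\xi)$. As $\chi$ is known and has no zeros, $\mu$ is determined. \qed

\subsection{Proof of Theorem \ref{thm:shape}}\label{app:shape}

We begin with a lemma.

\begin{lemma}\label{lem:abel}
Let $H,\tilde H:\R\to\R$ be concave and strictly increasing. Suppose $S:\R\to\R$ satisfies $H(S(y))=H(y)-k$ and $\tilde H(S(y))=\tilde H(y)-\tilde k$ for all $y$, where $k>0$. Then $\tilde k>0$ and $\tilde H/\tilde k-H/k$ is constant.
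\end{lemma}
\begin{proof}
The map $S$ is continuous and increasing, and $S(y)<y$. Hence $\tilde k>0$. Fix $y_0$, and let $y_n=S^n(y_0)$ and $\ell_n=y_n-y_{n+1}$. Since $H(y_n)\to-\infty$, we have $\sum_n\ell_n=\infty$. So the $\ell_n$ cannot decay geometrically, and $\liminf_n\ell_n/\ell_{n+1}\le1$.

Take $y\in(y_1,y_0]$ and put $\delta_n=S^n(y)-y_{n+1}\in(0,\ell_n]$. Then $H(y)-H(y_1)=H(S^n(y))-H(y_{n+1})$. The slopes of $H$ over $[y_{n+1},y_n]$ and $[y_{n+2},y_{n+1}]$ are $k/\ell_n$ and $k/\ell_{n+1}$. By concavity, its slope over $[y_{n+1},S^n(y)]$ lies between these two numbers, so
\[
\frac{\delta_n}{\ell_n}\le\frac{H(y)-H(y_1)}{k}\le\frac{\delta_n}{\ell_{n+1}} .
\]
The same bounds hold for $(\tilde H(y)-\tilde H(y_1))/\tilde k$. The two ratios thus differ by at most $\ell_n/\ell_{n+1}-1$ for every $n$, and so are equal. Therefore $\tilde H/\tilde k-H/k$ is constant on $[S(y_0),y_0]$. Every point is interior to such an interval, which proves the lemma.
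\end{proof}

We drop $s$ from the notation, and write $\pi_j=\pi(1,s,j)$ and $m_j=m(1,s,j)$.

\emph{Step 1: the cardinal scale.} We show that there are $C>0$ and $D$ with
\begin{equation}\label{eq:f}
\tilde f_j(c)=Cf_j(c)+D\qquad\text{for all }c\in\R\text{ and }j\in J.
\end{equation}
Let $h=\tilde\Lambda^{-1}\circ\Lambda$, a strictly increasing function on $\mathcal Y$. By Theorem \ref{thm:inv} and \eqref{eq:q},
\begin{equation}\label{eq:h}
\sum_jz_j\tilde f_j(t)=h\Big(\sum_jz_jf_j(t)\Big)\qquad\text{whenever }z\in Z\text{ and }v_1(t|z)\in\mathcal Y.
\end{equation}
Take such a pair $(t,z)$, and suppose the $f_j(t)$ are not all equal. Move $z$ within $Z$ along a line on which $v_1(t|z)$ is not constant. Both sums in \eqref{eq:h} are affine along this line, so $h$ is affine near $v_1(t|z)$.

Under Assumption \ref{a:range}(i), $\mathcal Y=\phi(\R)$ and $v_1(\cdot|z)$ maps $\R$ onto $\mathcal Y$. So $h$ is affine near every point, and $h(y)=Cy+D$ throughout. Since $Z$ is open in the simplex, \eqref{eq:h} gives \eqref{eq:f}.

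Under Assumption \ref{a:range}(ii), the $f_j$ and $\tilde f_j$ are real analytic. Fix $z_0\in Z$. We have $v_1(t|z_0)\in\mathcal Y$ for all low $t$, and the $f_j(t)$ can all coincide only at isolated points. Hence there is a $t_0$ such that $h(y)=Cy+D$ near $v_1(t_0|z_0)$. Then \eqref{eq:f} holds near $t_0$, and by analyticity on $\R$.

\emph{Step 2: the payoff difference.} Let $k=\beta(m_b-m_a)>0$ and $\tilde k=\tilde\beta(\tilde m_b-\tilde m_a)$. The range of $U$ is unbounded below, so for every $c$ there is a unique $T(c)$ with
\begin{equation}\label{eq:T}
U(T(c)+\pi_b)=U(c+\pi_a)-k .
\end{equation}
This says that $f_b(T(c))=f_a(c)$. By \eqref{eq:f}, $\tilde f_b(T(c))=\tilde f_a(c)$, that is,
\begin{equation}\label{eq:Tt}
\tilde U(T(c)+\tilde\pi_b)=\tilde U(c+\tilde\pi_a)-\tilde k .
\end{equation}
Suppose Assumption \ref{a:pay}(i) holds, and let $c\to-\infty$. Both arguments of $U$ in \eqref{eq:T} tend to $-\infty$. By concavity, they differ by at most $|k|$ divided by the value of $U'$ at the larger one. Hence $T(c)-c\to\pi_a-\pi_b$. The same reasoning in \eqref{eq:Tt} gives $T(c)-c\to\tilde\pi_a-\tilde\pi_b$. So we can define $\kappa=\tilde\pi_a-\pi_a=\tilde\pi_b-\pi_b$. Under Assumption \ref{a:pay}(ii), this holds with $\kappa=0$.

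\emph{Step 3: the utility.} Let $S(y)=T(y-\pi_a)+\pi_b$. By \eqref{eq:T} and \eqref{eq:Tt}, Lemma \ref{lem:abel} applies to $H=U$ and $\tilde H=\tilde U(\cdot+\kappa)$. This gives \eqref{eq:u} with $A=\tilde k/k$, so that
\begin{equation}\label{eq:k}
\tilde\beta(\tilde m_b-\tilde m_a)=A\beta(m_b-m_a).
\end{equation}

\emph{Step 4: the aggregator.} Define
\begin{equation}\label{eq:B}
B=L+\tilde\beta\tilde m_a-A\beta m_a .
\end{equation}
With $t=U(c+\pi_a)+\beta m_a$, we have $f_a(c)=\phi(t)$ and $\tilde f_a(c)=\tilde\phi(At+B)$. So \eqref{eq:f} gives \eqref{eq:phi} for all $t\in U(\R)+\beta m_a$. Under Assumption \ref{a:range}(i), this set is $\R$. Under Assumption \ref{a:range}(ii), it contains a lower half-line, and analyticity extends \eqref{eq:phi} to the interval on which both sides are defined. In that case an aggregator that is affine on a half-line is affine on its whole domain. The last claim of the theorem follows in both cases. \qed

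\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

At each state, take the constants constructed in the proof of Theorem \ref{thm:shape}. By \eqref{eq:f}, $\tilde v_1=C_sv_1+D_s$ for every probability vector $z$.

\emph{Step 1: values at each state.} We claim that $\tilde Y_s$ has the distribution of $C_sY_s+D_s$. Since $\tilde q=q$, we have $\tilde\Lambda_s(C_sy+D_s)=\Lambda_s(y)$ for every $y$ of the form $v_1(t|s,z)$ with $z\in Z$. These $y$ form an interval with lower endpoint $\phi(-\infty)$. Under the first alternative of Assumption \ref{a:cover}, $\Lambda_s$ rises from $0$ to $1$ on this interval, and the claim follows. This covers Assumption \ref{a:range}(i).

Otherwise Assumption \ref{a:range}(ii) holds, $\mathcal D=\{0,1\}$, and $\ep(0)$ has distribution $G$. For low $c$, the point $v_0(c|s)$ lies in the interval, so
\[
\tilde\Lambda_s\big(C_sv_0(c|s)+D_s\big)=\Lambda_s\big(v_0(c|s)\big)=G(c)=\tilde\Lambda_s\big(\tilde v_0(c|s)\big).
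\]
As $0<G(c)<1$, we get $\tilde v_0=C_sv_0+D_s$ for low $c$, and by analyticity for all $c$. This proves the claim. By \eqref{eq:bellman},
\begin{equation}\label{eq:V}
\tilde V(s,w,z)=C_sV(s,w,z)+D_s .
\end{equation}

\emph{Step 2: $(A_s,B_s)$ does not depend on $s$.}

In case (a), $m_a$, $m_b$, $\tilde m_a$ and $\tilde m_b$ do not depend on $s$. By \eqref{eq:k}, neither does $A_s$. For any states $s$ and $r$, equation \eqref{eq:u} then gives
\[
\tilde U(c+\kappa_s)-\tilde U(c+\kappa_r)=L_s-L_r\qquad\text{for all }c.
\]
Under Assumption \ref{a:pay}(i), the left side is unbounded unless $\kappa_s=\kappa_r$. Under Assumption \ref{a:pay}(ii), $\kappa_s=\kappa_r=0$. So $L_s=L_r$, and \eqref{eq:B} gives $B_s=B_r$.

In case (b), apply \eqref{eq:phi} at states $s$ and $r$. For all low $t$,
\[
C_s\phi(t)+D_s=C_r\,\phi\Big(\frac{A_st+B_s-B_r}{A_r}\Big)+D_r .
\]
Since $\phi$ is not self-similar, $A_s=A_r$ and $B_s=B_r$.

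In case (c), let $\gamma=\alpha/\rho\ne1$ and $\tilde\gamma=\tilde\alpha/\tilde\rho$. Taking the ratio of second to first derivatives in \eqref{eq:phi} gives
\[
\frac{A_s(\tilde\gamma-1)}{A_st+B_s}=\frac{\gamma-1}{t}\qquad\text{for all low }t.
\]
Hence $\tilde\gamma=\gamma$ and $B_s=0$, so $C_s=A_s^\gamma$ and $D_s=0$. As $c\to\infty$,
\[
f_j(c|s)\to\phi\big(\beta m(1,s,j)\big)=\beta^\gamma\int V\,dP(\cdot|1,s,j).
\]
The same holds for the second structure. Using \eqref{eq:f}, \eqref{eq:V} and $V<0$, we obtain
\[
\Big(\frac{\beta}{\tilde\beta}\Big)^{\gamma}C_s=\frac{\int C_{s'}|V(x')|\,P(dx'|1,s,j)}{\int|V(x')|\,P(dx'|1,s,j)}\qquad\text{for all }s\text{ and }j\in J_s .
\]
The right side is an average of $C_{s'}$ with positive weight on every successor $s'$. At a state that maximizes $C_s$, this gives $\beta\le\tilde\beta$. At a state that minimizes it, $\beta\ge\tilde\beta$. So $\beta=\tilde\beta$. It follows that every successor of a maximizer is a maximizer, and likewise for minimizers. The state that is reachable from all states is then both. Hence $C_s$ is constant, and so is $A_s$.

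\emph{Step 3: conclusion.} Write $(A,B)$ for the common value. By \eqref{eq:phi}, $(C_s,D_s)$ also has a common value $(C,D)$. So $\tilde V=CV+D$ by \eqref{eq:V}, and therefore $\tilde\phi(\tilde m)=C\phi(m)+D$ at every $(d,s,\Delta)$.

The sets $\U$ and $(\tilde\U-B)/A$ are intervals unbounded below, so one contains the other. Thus at least one of the points $m$ and $(\tilde m-B)/A$ lies in both. Applying \eqref{eq:phi} at that point, and using that the aggregators are one-to-one, gives $\tilde m=Am+B$.

Now \eqref{eq:k} gives $\tilde\beta=\beta$, and \eqref{eq:B} gives $L_s=(1-\beta)B$. So \eqref{eq:u} reads $\tilde u(c+\kappa_s)=Au(c)+B$. Since $\tilde u$ is strictly increasing, $\kappa_s$ is a constant $\kappa$. Also $\tilde\U=A\U+B$, so \eqref{eq:phi} holds on all of $\U$. This proves \eqref{eq:equiv}. Finally, substituting \eqref{eq:equiv} and $\tilde m=Am+B$ into \eqref{eq:f} gives $u(c+\tilde\pi(1,s,j)-\kappa)=u(c+\pi(1,s,j))$ for all $s$ and $j$. \qed

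\subsection{Proof of Corollary \ref{cor:pay}}\label{app:pay}

Fix $s$ and $d\ne1$. If the first alternative of Assumption \ref{a:cover} fails, Step 1 of Appendix \ref{app:main} already gives $\tilde v_d=Cv_d+D$. So suppose it holds. Let $Q_d(y)=\Pr(d\text{ attains }Y_s\text{ and }Y_s\le y)$, and let $H_d$ be the distribution function of $v_d(\ep(d)|s)$.

Since $q_d=Q_d\circ v_1$, Theorem \ref{thm:inv} gives $\tilde Q_d(Cy+D)=Q_d(y)$ on an interval that carries all the mass of $Y_s$. By independence, $dQ_d=(\Lambda_s/H_d)\,dH_d$, so
\[
\log H_d(y)=-\int_y^\infty\frac{dQ_d}{\Lambda_s}\qquad\text{for }y>\phi(-\infty).
\]
Hence $\tilde H_d(Cy+D)=H_d(y)$. We also have $H_d(v_d(c|s))=G(c)=\tilde H_d(\tilde v_d(c|s))$, and $G$ is strictly increasing because its density is real analytic. Therefore $\tilde v_d=Cv_d+D$.

If $\tilde\pi(d,s,\cdot)=\pi(d,s,\cdot)+\kappa+\delta$ for a constant $\delta$, then Theorem \ref{thm:main} gives $\tilde v_d(c|s)=Cv_d(c+\delta|s)+D$. So $\delta=0$. \qed

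\subsection{Proof of Theorem \ref{thm:limits}}\label{app:limits}

(a) For absolutely continuous shocks, every strictly positive probability vector is the distribution of $\arg\max_d\{\delta_d+\ep(d)\}$ for some vector $\delta$ \citep{nt}. Choose $\delta(s)$ to match $p(\cdot|s)$, and fix $\bar m\in\U$. The function
\[
\ell\mapsto\E\,\phi\Big(U\big(\ell+\max_d\{\delta_d(s)+\ep(d)\}\big)+\beta\bar m\Big)
\]
is continuous by dominated convergence. By monotone convergence, its limit at $-\infty$ is below $\phi(\bar m)$ and its limit at $+\infty$ is above $\phi(\bar m)$, because $\bar m<\bar u$. So it equals $\phi(\bar m)$ at some $\ell_s$. Let the payoff of $d$, net of any price, be $\ell_s+\delta_d(s)$ for every outcome. Then $V\equiv\phi(\bar m)$ solves \eqref{eq:bellman}, and the agent maximizes $\delta_d(s)+\ep(d)$.

(b) With a single outcome, the agent maximizes $U(c_d)+\beta m(d,s)$, where $c_d$ is consumption under $d$. Let $W$ be the maximum, and $W'$ its value next period. The Bellman equation is equivalent to the finitely many equations $\phi(m(d,s))=\E[\phi(W')|d,s]$. The conditions
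\[
\zeta\big(\phi(m(d,s))\big)=\E\big[\zeta(\phi(W'))\,\big|\,d,s\big]\qquad\text{for all }(d,s)
\]
are linear and homogeneous in $\zeta$. So they have a nonzero solution in the infinite-dimensional span of $\{\sin(ny):n\ge1\}$. For small $\eta$, the aggregator $\phi+\eta\,\zeta\circ\phi$ is strictly increasing and satisfies the same equations with the same $m$. Choices are therefore unchanged. Since $\zeta$ is not affine on any interval, distinct values of $\eta$ give aggregators that are not affinely related.

(c) Up to equivalence, $u(c)=c$. Keep $\phi$ and $V$, and set
\[
\tilde u(c)=\frac{1-\beta}{1-\tilde\beta}\,c,\qquad \tilde\pi=\pi+\frac{\beta-\tilde\beta}{1-\beta}\,m .
\]
Every $f_{d,\Delta}$ is unchanged, so $V$ still solves \eqref{eq:bellman} and the CCPs are the same.

(d) Let the states be $s=(i,j)\in\{0,1\}^2$, and let there be two actions. Under either action $\Delta\in\{0,1\}$, and the next state is $(j,\Delta)$. Shocks are i.i.d.\ standard normal. Offers are i.i.d.\ and bounded, and cover an open set. Fix $\beta\ne\tilde\beta$, and take $\phi(t)=\tilde\phi(t)=t$, $u(c)=c-e^{-c}$ and $\tilde U=U$. Put
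\[
n(i,j)=\frac{i-\tilde\beta j}{\tilde\beta-\beta},\qquad m(d,(i,j),\Delta)=n(j,\Delta),\qquad \pi(d,s,\Delta)=\ell_s .
\]
Given $m$, the right side of \eqref{eq:bellman}, averaged over offers, is continuous in $\ell_s$ and ranges over $\R$. Choose $\ell_s$ so that it equals $n(s)$. This defines a structure with discount factor $\beta$.

Now keep the payoffs, and let $\tilde V=V+j$ at state $(i,j)$. Then $\tilde m=n(j,\Delta)+\Delta$, and
\[
\tilde\beta\big(n(j,\Delta)+\Delta\big)=\beta n(j,\Delta)+j .
\]
So all choice-specific values at $(i,j)$ rise by $j$. Hence $\tilde V$ solves the Bellman equation with discount factor $\tilde\beta$, and the CCPs are the same. Assumption \ref{a:offer} holds in both structures because $n(j,0)\ne n(j,1)$. The other assumptions hold by construction. \qed

\end{document}
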